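\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title{{\bf Algebraic functions whose periodic points generate ring class fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several algebraic functions, including those attached to Ramanujan's cubic continued fraction, have periodic points that generate ring class fields. We prove a converse. Let $F \in \Z[x,y]$ be irreducible, of degree at most $q$ in each variable, with $F \equiv u(x)(y^q-x) \not\equiv 0$ (mod $p$), where $q$ is a power of $p$. The periodic points for $F(x,y)=0$ generate ring class fields, up to bounded index, if and only if $F=0$ is a modular equation for a Fuchsian group of genus zero arising from a quaternion algebra over $\Q$. A second characterization replaces the congruence by a condition on pre-periodic points. Both follow from a criterion for modularity at a single prime.
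\end{abstract}

\section{Introduction.}

Let $F(x,y)$ be an irreducible polynomial with algebraic coefficients, involving both variables. A point $a \in \PP$ is {\it periodic} for $F=0$ if there is a chain $a=a_0,a_1,\dots,a_n=a$, $n \ge 1$, with every $(a_i,a_{i+1})$ on the closure of the curve $F=0$ in $\PP\times\PP$. Akkarapakam and Morton \cite{am2} found the periodic points for
\begin{equation}
k(x,y)=-xy^2+x^2+y^2+3x, \qquad g_1(x,y)=x^2+xy^2-2y
\label{eqn:1.1}
\end{equation}
in terms of Ramanujan's cubic continued fraction and related $\eta$-quotients. All but finitely many of them generate ring class fields of imaginary quadratic fields. There are similar results for the cubic and quartic Fermat equations and the Rogers-Ramanujan continued fraction \cite{am1,am3,m1,mcub,mdeu,m3}, sometimes with extensions of bounded degree of ring class fields. Morton \cite[Conjectures 1, 2]{m1} conjectured that such a function exists for every prime $p$. \medskip

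In each example $F$ is a relation between modular functions, and the class fields come from complex multiplication. It is natural to ask whether any other algebraic function can produce them. We show that, among functions of the same shape, none can. \medskip

Call $F=0$ a {\it modular equation} if
$$F(f(\tau),f(\gamma\tau))=0, \qquad \tau \in \mathcal{H},$$
where $\mathcal{H}$ is the upper half-plane, $f$ is a Hauptmodul for an arithmetic Fuchsian group $\Gamma$ of genus zero, and $\gamma$ commensurates $\Gamma$. The group $\Gamma$ is commensurable with the norm one units of an order in a quaternion algebra over a totally real field. We call this field the {\it center} of the equation. If $\Gamma$ has cusps, the center is $\Q$ and a conjugate of $\Gamma$ is commensurable with $PSL_2(\Z)$.

\begin{thm}
Let $q$ be a power of a prime $p$. Let $F \in \Z[x,y]$ be irreducible over $\Q$, with $\deg_x F \le \deg_y F=q$ and
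\begin{equation}
F(x,y) \equiv u(x)(y^q-x) \not\equiv 0 \pmod p, \qquad u \in \Z[x].
\label{eqn:1.2}
\end{equation}
The following are equivalent.
\begin{enumerate}[(a)]
\item There is a constant $C$ such that, for every periodic point $a$, some ring class field $\Omega$ of an imaginary quadratic field satisfies
\begin{equation}
[\Omega(a):\Omega] \le C, \qquad [\Omega(a):\Q(a)] \le C.
\label{eqn:1.3}
\end{equation}
\item $F=0$ is a modular equation with center $\Q$.
\end{enumerate}
\label{thm:1.1}
\end{thm}

Both polynomials in \eqref{eqn:1.1} satisfy \eqref{eqn:1.2} with $q=2$. The polynomial studied in \cite{am1} satisfies it with $q=3$ after the variables are interchanged. Finitely many exceptional points can be absorbed into $C$. The theorem makes it possible to decide (a) in a whole family.

\begin{cor}
Let $t \neq 0$ be an even integer. The periodic points for $x^2+xy^2-ty=0$ satisfy Theorem \ref{thm:1.1}(a) if and only if $t \in \{2,-2,-4,-16\}$.
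\label{cor:1.2}
\end{cor}

The congruence can be dropped if we also use pre-periodic points, that is, iterated preimages of periodic points. Define
\begin{equation}
F_1=F, \qquad F_{m+1}(x,y)=\mathrm{Res}_t(F_m(x,t),F(t,y)).
\label{eqn:1.4}
\end{equation}
We say that $F$ has {\it irreducible iterates} if every $F_m$ is irreducible in $\Qb(x)[y]$. A cycle is {\it unramified} if it avoids the ramification points of both projections of the normalized curve $F=0$. For a quadratic extension $K/k_0$ of number fields, let $K^{rc}$ be the largest abelian extension of $K$ for which the Artin map is trivial on the ideles of $k_0$. When $k_0=\Q$ and $K$ is imaginary, this is the union of the ring class fields of $K$.

\begin{thm}
Let $F \in \Qb[x,y]$ have irreducible iterates, with $\deg_xF \ge \max(2,\deg_yF)$. Assume that infinitely many points lie on unramified cycles. The following are equivalent.
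\begin{enumerate}[(a)]
\item There are a number field $k_0$ and a constant $C$ with this property: for each periodic point $a$ there is a quadratic extension $K/k_0$ such that $[K^{rc}(b):K^{rc}] \le C$ for every iterated preimage $b$ of $a$.
\item $F=0$ is a modular equation.
\end{enumerate}
\label{thm:1.3}
\end{thm}

Both theorems rest on the following criterion. Good primes are defined in Section 2; all but finitely many primes are good.

\begin{thm}
Let $F \in \Qb[x,y]$ have irreducible iterates and degree $d \ge 2$ in each variable. Let $\ell$ be a good prime, and fix an embedding $\Qb \subset \Qb_\ell$. Assume that:
\begin{enumerate}[(i)]
\item for some $n$, the reduction of $F=0$ has more than $d^{0.95n}$ unramified cycles of length $n$ with a common initial point, and one of them is the reduction of a cycle;
\item only finitely many primes divide the ramification indices of the extensions $\Q_\ell(a)/\Q_\ell$, as $a$ runs over the periodic points.
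\end{enumerate}
Then $F=0$ is a modular equation.
\label{thm:1.4}
\end{thm}

For rational maps, the related Andrews-Petsche conjecture on abelian backward orbits has been proved by Ji, Song and Xie \cite{jsx} and by Ferraguti and Pagano \cite{fp}. Backward orbits of rational maps have bounded height. Periodic points of modular equations do not, and we use no equidistribution theorem for small points. Mochizuki \cite{moc}, using Margulis's theorem, showed that \'etale correspondences of hyperbolic curves with infinite generic orbits are arithmetic. Finite invariant sets of correspondences, which generalize the set of supersingular points, are studied by Krishnamoorthy \cite{kr} and Bella\"iche \cite{bel}. Our task is to deduce \'etaleness from the fields that the periodic points generate. The use of $\ell$-adic flows to attach a Lie algebra to a group of transformations follows Cantat and Xie \cite{cx}, and the auxiliary function in Section 4 follows Schneider's method in transcendence theory. \medskip

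We do not claim that $\Gamma$ is a congruence group. Nor do we prove that periodic points alone suffice when \eqref{eqn:1.2} is dropped. \medskip

Section 2 fixes notation. In Section 3 we show that the cycles in Theorem \ref{thm:1.4} preserve an $\ell$-adic Schwarzian differential equation. Section 4 shows that this equation is algebraic, and Section 5 completes the proof of Theorem \ref{thm:1.4}. Theorem \ref{thm:1.1} and its corollary are proved in Section 6, and Theorem \ref{thm:1.3} in Section 7.

\section{Paths and cycles.}

Let $T$ be the smooth projective model of $F=0$. The maps $\pi_1=x$ and $\pi_2=y$ from $T$ to $\PP$ have degrees $d_1=\deg_yF$ and $d_2=\deg_xF$. We always assume $\max(d_1,d_2) \ge 2$. Regard $e \in T$ as an {\it edge} from $\pi_1(e)$ to $\pi_2(e)$, and let $r_i(e)$ be the ramification index of $\pi_i$ at $e$. The edge is {\it critical} if $r_1(e)r_2(e)>1$. A path is {\it unramified} if it has no critical edge. A {\it cycle} is a closed path with a specified initial point. \medskip

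A prime $\ell$ is {\it good} if, for each embedding $\Qb \subset \Qb_\ell$, the curve $T$ has a smooth proper model on which $\pi_1,\pi_2$ extend to finite maps to $\PP$, and reduction is a bijection on critical edges preserving $r_1$ and $r_2$. At a good prime, an edge of the reduction can be lifted with a prescribed lift of either endpoint. \medskip

A {\it generic chain} is a sequence of transcendental elements $x_i$ in an extension of $\Qb$ with $F(x_i,x_{i+1})=0$. Since $\deg_yF_m=d_1^m$ and $F_m(x_0,x_m)=0$, the iterates are irreducible exactly when
\begin{equation}
[\Qb(x_0,x_m):\Qb(x_0)]=d_1^m \quad \textrm{for all } m \ge 1.
\label{eqn:2.1}
\end{equation}

\begin{lem}
Suppose that $F$ has irreducible iterates.
\begin{enumerate}[(a)]
\item The curve $T_m$ of paths of length $m$ is irreducible, with function field $\Qb(x_0,x_m)$.
\item For a two-sided generic chain, $\Qb(x_j: j \le i) \cap \Qb(x_j:j \ge i)=\Qb(x_i)$.
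\item There are finitely many cycles of each length, and they are defined over $\Qb$.
\item For each $m$ there is a constant $c_m$ such that, modulo every sufficiently large prime, at most $c_m$ ordered pairs of distinct paths of length $m$ share both endpoints.
\end{enumerate}
\label{lem:2.1}
\end{lem}

\begin{proof}
The field $\Qb(x_0,\dots,x_m)$ has degree at most $d_1^m$ over $\Qb(x_0)$. By \eqref{eqn:2.1} it equals $\Qb(x_0,x_m)$, and each $F(x_j,Y)$ is irreducible over the field generated by $x_j$ and its predecessors. This gives (a), since $T_m$ is finite and flat over the $x_0$-line. It also shows that the two fields in (b) are linearly disjoint over $\Qb(x_i)$. We have $x_m \neq x_0$, because $\max(d_1,d_2) \ge 2$, and (c) follows. By (a) the endpoint map $T_m \to \PP\times\PP$ is an isomorphism onto its image away from finitely many points. This isomorphism reduces modulo almost all primes, giving (d).
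\end{proof}

Let $h$ be the absolute logarithmic height. If $d_1=d_2$, N\'eron's estimate \cite[Thm. B.5.9]{hs} gives $h(\pi_2e) \le h(\pi_1e)+O(\sqrt{1+h(\pi_1e)})$. Hence, along all paths with a given initial point $a_0$,
\begin{equation}
h(a_j)=O(j^2), \qquad j \ge 1.
\label{eqn:2.2}
\end{equation}
Next, fix an embedding $\Qb \subset \Qb_\ell$ for each $\ell$. If $k$ is a number field and $(\beta_i)$ is a finite family of nonzero algebraic numbers permuted by $\Gal(\Qb/k)$, the equality $h(\beta)=h(1/\beta)$ gives Liouville's inequality
\begin{equation}
\sum_\ell \sum_i \log^+|\beta_i|_\ell^{-1} \le [k:\Q]\sum_i h(\beta_i).
\label{eqn:2.3}
\end{equation}

\begin{lem}
If $a$ has degree at most $C$ over an abelian extension of a number field of degree at most $r$, then every prime dividing the ramification index of $\Q_\ell(a)/\Q_\ell$ is at most $\max(C,\ell^r)$.
\label{lem:2.2}
\end{lem}

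\begin{proof}
By local class field theory, the prime-to-$\ell$ part of the ramification index in the abelian step divides $\ell^j-1$ for some $j \le r$. The other two steps have degrees at most $r$ and $C$.
\end{proof}

Thus condition (a) of either Theorem \ref{thm:1.1} or Theorem \ref{thm:1.3} implies condition (ii) of Theorem \ref{thm:1.4} at every prime.

\section{An $\ell$-adic Lie algebra.}

Throughout Sections 3 and 4 we assume the hypotheses of Theorem \ref{thm:1.4}. Let $M>d^{0.95n}$ be the number of cycles in (i), and let $a$ be the initial point of the cycle that reduces to one of them. After a linear fractional change of coordinate with good reduction, the $M$ cycles avoid $\infty$. \medskip

An unramified edge of the reduction induces an isomorphism between the residue disks of its endpoints. Our cycles therefore give automorphisms $g_1,\dots,g_M$ of the disk $|x-a|<1$, with $g_1(a)=a$. They are power series in $x-a$ over the integers $\mathcal{O}_L$ of a finite extension $L/\Q_\ell$. Enlarging $L$, choose an algebraic $\varpi \in L$ with $0<|\varpi|<1$ such that each $g=g_j$ satisfies
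\begin{equation}
g \in \mathcal{O}_L[[x-a]], \qquad |g(a)-a| \le |\varpi|^2, \qquad |g'(a)|=1.
\label{eqn:3.1}
\end{equation}
From now on we use $z=(x-a)/\varpi$ as the coordinate on $\PP$. Put
$$U=\{|z| \le 1\}, \qquad U'=\{|z| \le |\varpi|\},$$
and let $\|\cdot\|$ be the supremum norm on the algebra $L\langle z\rangle$ of power series converging on $U$. The series satisfying \eqref{eqn:3.1} form a group of isometries preserving $U$ and $U'$. This group is compact for $\|\cdot\|$, since the coefficient of $z^j$ lies in $\varpi^{j-1}\mathcal{O}_L$. \medskip

A {\it word} is a nonempty composition of the $g_j$. Its fixed points are periodic points for $F=0$. By Lemma \ref{lem:2.1}(a), a generic path is determined by its endpoints, so {\it distinct words of the same length are distinct power series}. Let $G$ be the closure of the set of words. A closed subsemigroup of a compact group is a group, so $G$ is a compact group. Define
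$$\g=\Big\{v \in L\langle z\rangle: \ v=\lim_{m\to\infty}\ell^{-m}(h_m-z) \ \textrm{ for some } h_m \in G\Big\}.$$
We identify $v$ with the vector field $v\,\partial_z$. By density, the $h_m$ can be taken to be words.

\begin{lem}
The set $\g$ is a nonabelian Lie algebra over $\Q_\ell$, stable under $G$. It contains a nonzero element vanishing at $z=0$.
\label{lem:3.1}
\end{lem}

\begin{proof}
For small $\phi,\psi$, Taylor's formula gives
$$(z+\phi)\circ(z+\psi)=z+\phi+\psi+\phi'\psi+O(\|\phi\|\,\|\psi\|^2).$$
Suppose $(h_m)$ and $(\tilde h_m)$ define $v$ and $\tilde v$. Then $(h_m\tilde h_m)$ defines $v+\tilde v$, and $(h_{m-1})$ defines $v/\ell$. If positive integers $t_m$ tend to $t \in \Z_\ell$, the iterates $(h_m^{t_m})$ define $tv$. The commutators of $h_{\lfloor m/2\rfloor}$ and $\tilde h_{\lceil m/2\rceil}$ define $\pm[v,\tilde v]$. Finally, $(g^{-1}h_mg)$ defines $(v\circ g)/g'$ for $g \in G$. \medskip

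By compactness there is an $N \ge 1$ with $\|g_j^N-z\|<|\ell|$ for $j=1,2$. The Bell-Poonen theorem \cite{po} says that for such a map there is a $\Phi_j \in \mathcal{O}_L\langle z,t\rangle$ with $\Phi_j(z,i)=g_j^{Ni}(z)$ for all integers $i \ge 0$. It is the flow of
$$v_j=\partial_t\Phi_j(z,0)=\lim_{m\to\infty} \ell^{-m}(g_j^{N\ell^m}-z) \in \g.$$
If $[v_1,v_2]=0$, the flows commute. Then $g_1^Ng_2^N=g_2^Ng_1^N$, although these are distinct words of the same length. Hence $[v_1,v_2] \neq 0$. Also $v_1(0)=0$, since $g_1$ fixes $0$.
\end{proof}

The next lemma is the link between $\g$ and the fields generated by periodic points.

\begin{lem}
Let $b \in U$ be a simple zero of some $v \in \g$. Arbitrarily close to $b$ there is a fixed point $b'$ of a word $g$ such that $L(b')=L(b)$ and $g'(b') \neq \pm1$.
\label{lem:3.2}
\end{lem}

\begin{proof}
Choose words $h_m$ defining $v$. By Hensel's lemma, for large $m$ the series $\ell^{-m}(h_m-z)$ has a zero $b_m \in L(b)$, and $b_m \to b$. Krasner's lemma gives $L(b_m)=L(b)$ for large $m$. Moreover, $h_m'(b_m)=1+\ell^m(v'(b)+o(1))$.
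\end{proof}

Write $\{w,z\}=w'''/w'-\frac32(w''/w')^2$ for the Schwarzian derivative.

\begin{prop}
There is a function $Q$ in the fraction field of $L\langle z\rangle$ such that
\begin{equation}
Q=(Q\circ g)\,g'^2+\{g,z\} \quad \textrm{for all } g \in G.
\label{eqn:3.2}
\end{equation}
\label{prop:3.3}
\end{prop}

\begin{proof}
Choose $v_0 \in \g$ and $b \in \mathcal{O}_L$ with $v_0(b) \neq 0$. Bracketing with $v_0$ lowers any positive order of vanishing at $b$ by exactly one. \medskip

Suppose these orders are unbounded on $\g\setminus\{0\}$. Then for each prime $r>[L:\Q_\ell]$ some $v \in \g$ has order exactly $r$. For large $N$, the Newton polygon of $v+\ell^Nv_0$ at $b$ begins with a segment of length $r$ and slope $-(Ne_L+c)/r$. Here the valuation is normalized for $L$, $e_L$ is the ramification index of $L$, and $c$ is an integer independent of $N$. Choose $N$ with $r \nmid Ne_L+c$. The $r$ corresponding zeros are conjugate over $L$, hence simple, and each generates a totally ramified extension of degree $r$. By Lemma \ref{lem:3.2}, a periodic point generates the same extension. For large $r$ this contradicts (ii). \medskip

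The orders are therefore bounded. Since $[L:\Q_\ell]$ is finite, $\g$ is finite-dimensional, and so is its $L$-span $\mathfrak{h}$. We now use Lie's argument. The orders at $b$ occurring in $\mathfrak{h}$ are $0,1,\dots,r$, where $\dim_L\mathfrak{h}=r+1 \ge 2$. Elements of orders $r$ and $r-1$ have a bracket of order $2r-2$, so $r \le 2$. In a suitable formal coordinate $w$ at $b$, a multiple of an element of order one equals $w\partial_w$. Being stable under bracketing with this element, $\mathfrak{h}$ is spanned by the $w^i\partial_w$ with $0 \le i \le r$. With $Q=\{w,z\}$, the functions $1/w'$, $w/w'$, $w^2/w'$ solve
\begin{equation}
v'''+2Qv'+Q'v=0.
\label{eqn:3.3}
\end{equation}
Thus \eqref{eqn:3.3} holds for all $v \in \g$. Applying it to two noncommuting elements $v_1,v_2$ gives
$$Q=\frac{v_1'''v_2-v_1v_2'''}{2(v_1v_2'-v_1'v_2)}.$$
Hence $Q$ is meromorphic on $U$, and it is the only function satisfying \eqref{eqn:3.3} for all $v \in \g$. Equation \eqref{eqn:3.3} is preserved when $v$ is replaced by $(v\circ g)/g'$ and $Q$ by the right side of \eqref{eqn:3.2}. Since $\g$ is stable under $G$, uniqueness gives \eqref{eqn:3.2}.
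\end{proof}

\begin{lem}
After a finite extension of $L$, the following hold.
\begin{enumerate}[(a)]
\item $L$ contains infinitely many periodic points.
\item There are algebraic numbers $a_1,a_2,a_3 \in U'\cap L$ at which $Q$ has finite algebraic values, and such that $g \in G$ is determined by $(g(a_1),g(a_2),g(a_3))$.
\end{enumerate}
\label{lem:3.4}
\end{lem}

\begin{proof}
Some nonzero element of $\g$ vanishes at $0$. If all nonzero elements had the same order $r \ge 1$ there, a nonzero bracket would have order at least $2r$, which is impossible. So there are nonzero $v,v_0 \in \g$ with $\mathrm{ord}_0\,v>\mathrm{ord}_0\,v_0$. For large $N$, the field $v+\ell^Nv_0$ has a simple zero $b \neq 0$, as close to $0$ as we wish. We may therefore assume that $b \in U'$, $v_0(b) \neq 0$, and $b$ is not a pole of $Q$. Adjoin $b$ to $L$. For $t \in \Z_\ell$ near $\ell^N$, the fields $v+tv_0$ have pairwise distinct simple zeros in $L$ near $b$. Lemma \ref{lem:3.2} now gives (a). \medskip

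Take for $a_1$ a fixed point of a word $g$, close to $b$, as in Lemma \ref{lem:3.2}. It is algebraic, and so are the derivatives of $g$ there. By \eqref{eqn:3.2},
$$Q(a_1)=\frac{\{g,z\}(a_1)}{1-g'(a_1)^2} \in \Qb.$$
Choose a disk $U_0 \subset U'$ about $a_1$ on which some solution $w$ of $\{w,z\}=Q$ converges and is injective. Since $v_0(a_1) \neq 0$, words defining $v_0$ carry $a_1$ to infinitely many points of $U_0$. Choose two of these, $a_2$ and $a_3$, different from $a_1$. They and their $Q$-values are algebraic, by \eqref{eqn:3.2}. If $g \in G$ fixes all three points, it preserves $U_0$, and \eqref{eqn:3.2} shows that $w\circ g$ is a linear fractional function of $w$. This function has three fixed points, so $g$ is the identity.
\end{proof}

\section{Algebraicity of the Schwarzian equation.}

\begin{prop}
The function $Q$ is algebraic over $\Q(z)$.
\label{prop:4.1}
\end{prop}

\begin{proof}
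Write $Q=A/B$, where $A,B \in \mathcal{O}_L\langle z\rangle$ have no common zero. By \eqref{eqn:3.2}, the compact set $\mathcal{Z}=G\cdot\{a_1,a_2,a_3\} \subset U'$ contains no pole of $Q$. Hence $|B|$ has a positive lower bound on $\mathcal{Z}$. Put $D=d^n$, so that $D<M^{1.06}$. Let $m_0$ be large, and set
$$\delta=\lceil M^{m_0/5}\rceil, \qquad Z_m=M^{3m/10}.$$
Implied constants in this proof are independent of $m_0$ and $m$. \medskip

For $P \in \Z[X,Y]$ of degree at most $\delta$ in each variable, let
$$\phi=B^\delta P(z,Q) \in \mathcal{O}_L\langle z\rangle.$$
We first find $P \neq 0$ for which
\begin{equation}
|\phi| \le \exp(-2Z_m) \quad \textrm{on } U'
\label{eqn:4.1}
\end{equation}
holds with $m=m_0$. It suffices that the first $j$ Taylor coefficients of $\phi$ be divisible by $\varpi^j$, for a suitable $j=O(Z_{m_0})$. These coefficients have $\exp(O(Z_{m_0}^2))$ possible sets of residues. The box principle gives $P \neq 0$ whose coefficients are at most $\exp(O(Z_{m_0}^2/\delta^2))=\exp(O(\delta))$ in absolute value. \medskip

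We show by induction that this $P$ satisfies \eqref{eqn:4.1} for every $m \ge m_0$. Suppose it does for $m$. Then $|P(z,Q(z))| \le \exp(-Z_m)$ on $\mathcal{Z}$. \medskip

Let $k$ be a number field containing the $a_i$, the $Q(a_i)$, and the coefficients of $F$ in the coordinate $z$. Each word of length $m$ gives a path of length $mn$ starting at each $a_i$. These paths and their conjugates over $k$ number at most $3D^m$. All of them are unramified and avoid $\infty$. Transport the value $Q(a_i)$ along such a path by applying, at each edge $e$, the substitution
$$\xi \longmapsto \frac{\xi-\{y,x\}(e)}{(dy/dx)(e)^2}.$$
Let $b$ be the final vertex and $\xi$ the final value, and put $\beta=P(b,\xi)$. This construction commutes with $\Gal(\Qb/k)$. Since $\{y,x\}$ and $dy/dx$ are fixed rational functions on $T$, \eqref{eqn:2.2} gives $h(\xi)=O(m^3)$ and $h(\beta)=O(\delta m^3)$. \medskip

For a path that comes from a word, \eqref{eqn:3.2} gives $\xi=Q(b)$, so $|\beta| \le \exp(-Z_m)$. Apply \eqref{eqn:2.3} to the nonzero $\beta$. The number of words $g$ of length $m$ for which some $\phi(g(a_i)) \neq 0$ is then
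$$O(D^m\delta m^3/Z_m)=O(m^3M^{0.96m}).$$
This is at most $M^m/2$ if $m_0$ is large. By Lemma \ref{lem:3.4}(b), the remaining words give distinct triples of zeros of $\phi$. So $\phi$ has at least $(M^m/2)^{1/3}$ distinct zeros in $U'$. Dividing by the corresponding linear factors and using $\|\phi\| \le 1$, we obtain
$$|\phi| \le |\varpi|^{(M^m/2)^{1/3}} \le \exp(-2Z_{m+1}) \quad \textrm{on } U'.$$
The last inequality holds for large $m_0$ because $1/3>3/10$. This completes the induction. Letting $m \to \infty$ gives $P(z,Q)=0$.
\end{proof}

\begin{prop}
There is a rational function $R \in \Qb(z)$ such that, on $T$,
\begin{equation}
R(x)=R(y)\Big(\frac{dy}{dx}\Big)^2+\{y,x\}.
\label{eqn:4.2}
\end{equation}
\label{prop:4.2}
\end{prop}

\begin{proof}
The cycle defining $g_1$ gives a chain $x_0=z,x_1,\dots,x_n=g_1$ of functions on $U$. Extend it to a two-sided generic chain by $x_{i+n}=x_i\circ g_1$. Let $\mathcal{K}$, $\mathcal{K}_{\ge i}$, $\mathcal{K}_{\le i}$ be the fields generated over $\Qb$ by all the $x_j$, by those with $j \ge i$, and by those with $j \le i$. Define $Q_i$ by $Q=Q_ix_i'^2+\{x_i,z\}$. The chain rule and \eqref{eqn:3.2} give
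\begin{equation}
Q_{i+n}=Q_i\circ g_1, \qquad Q_i=Q_{i+1}\Big(\frac{dx_{i+1}}{dx_i}\Big)^2+\{x_{i+1},x_i\}.
\label{eqn:4.3}
\end{equation}
Each $Q_i$ is algebraic over $\Qb(x_i)$. For $j \ge 0$, the second relation shows that $Q_i$ and $Q_{i-jn}$ have the same degree over $\mathcal{K}_{\ge i-jn}$. By the first, this is the degree of $Q_i$ over $\mathcal{K}_{\ge i}$. Hence the minimal polynomial of $Q_i$ over $\mathcal{K}$ has its coefficients in $\mathcal{K}_{\ge i}$. In the same way they lie in $\mathcal{K}_{\le i}$. By Lemma \ref{lem:2.1}(b), the mean of its roots is $R_i(x_i)$ for some $R_i \in \Qb(z)$. \medskip

These means also satisfy \eqref{eqn:4.3}. Thus $R_{i+n}=R_i$, and $R_i(x)=R_{i+1}(y)(dy/dx)^2+\{y,x\}$ on $T$. Take $R=(R_0+\dots+R_{n-1})/n$.
\end{proof}

\section{Uniformization.}

We now work over $\C$. A {\it signature} for $F$ is a function $\nu:\PP(\C) \to \{1,2,\dots,\infty\}$, equal to $1$ outside a finite set, such that for every edge $e$
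\begin{equation}
\frac{\nu(\pi_1e)}{r_1(e)}=\frac{\nu(\pi_2e)}{r_2(e)} \in \{1,2,\dots,\infty\}.
\label{eqn:5.1}
\end{equation}
This says that $\pi_1,\pi_2$ are coverings of the orbifold $(\PP,\nu)$ by a single orbifold structure on $T$, where points of weight $\infty$ are removed. A modular equation has a signature, given by the orders of the stabilizers in $\Gamma$, since $T$ is then the compactification of $(\Gamma\cap\gamma^{-1}\Gamma\gamma)\backslash\mathcal{H}$.

\begin{prop}
If $F$ has irreducible iterates, $d_1=d_2=d$, and \eqref{eqn:4.2} holds, then $F$ has a signature.
\label{prop:5.1}
\end{prop}

\begin{proof}
Call a local solution $w$ of $\{w,z\}=R$ a developing map. Two developing maps differ by a linear fractional transformation, and \eqref{eqn:4.2} says that edges carry developing maps to developing maps. Say that $b$ has {\it angle} $\theta(b) \in \Q_{>0}$ if $t^{\theta(b)}$ is a developing map for some local coordinate $t$ at $b$. All but finitely many points have angle $1$; call these {\it regular}. \medskip

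If one endpoint of an edge has an angle, so does the other, and
\begin{equation}
r_1(e)\theta(\pi_1e)=r_2(e)\theta(\pi_2e).
\label{eqn:5.2}
\end{equation}
Indeed, at the other endpoint $w$ is a convergent Puiseux series tending to $0$. Its monodromy has finite order and fixes $0$. After a change $w \mapsto w/(1+cw)$ it is multiplication by a root of unity, and then $w$ is a power of a local coordinate. \medskip

Let $\Sigma$ be the union of the connected components of the graph that contain no regular point. This set is finite, and every point outside it has an angle. We claim that from any $b \notin \Sigma$ there is a path to a regular point. Otherwise the set $S$ of points reachable from $b$ is finite, and
$$\sum_{\pi_1e \in S}r_1(e)\theta(\pi_1e)=d\sum_{s \in S}\theta(s)=\sum_{\pi_2e \in S}r_2(e)\theta(\pi_2e).$$
By \eqref{eqn:5.2}, each term on the left occurs on the right. So no edge enters $S$ from outside, and $S \subset \Sigma$, a contradiction. Similarly, there is a path from a regular point to $b$. \medskip

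Any edge $e$ with endpoints outside $\Sigma$ therefore lies on a path, say of length $m$, with regular endpoints. Take a place of $T_m$ over this path, and a developing map $w$ vanishing there. At both endpoints $w$ is a local coordinate, so $x_0,x_m \in \C((w))$. By Lemma \ref{lem:2.1}(a), $w$ is a uniformizer at the place. A uniformizer of $T$ at $e$ has order $1/(r_1(e)\theta(\pi_1e))$ in $w$, so this number is an integer. Put $\nu=1/\theta$ outside $\Sigma$ and $\nu=\infty$ on $\Sigma$.
\end{proof}

\begin{prop}
Let $F$ have irreducible iterates and a signature $\nu$, with $d_1=d_2=d \ge 2$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $F=0$ is a modular equation, with cusps at the points where $\nu=\infty$.
\item $\nu$ is finite everywhere, and there is a nonconstant map $f:\mathcal{E} \to \PP$ from an elliptic curve with complex multiplication such that every periodic point is the image of a torsion point.
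\end{enumerate}
\label{prop:5.2}
\end{prop}

\begin{proof}
The curves $T_m$ give connected coverings of the orbifold $(\PP,\nu)$ of degree $d^m$. Its fundamental group $\Gamma$ is thus infinite, and its universal covering map $f$ has domain $\mathcal{H}$ or $\C$. The two coverings obtained through $\pi_1$ and $\pi_2$ differ by an automorphism $\gamma$ of this domain. Hence $F(f(\tau),f(\gamma\tau))=0$, and $\gamma$ commensurates $\Gamma$. Irreducibility of the iterates means that
\begin{equation}
(\Gamma\gamma\Gamma)^m=\Gamma\gamma^m\Gamma \ \textrm{ consists of } d^m \textrm{ cosets of } \Gamma.
\label{eqn:5.3}
\end{equation}
The periodic points of finite weight are the values of $f$ at the fixed points of elements of the semigroup
$$\mathcal{S}=\bigcup_{m \ge 1}\Gamma\gamma^m\Gamma.$$

If the domain is $\mathcal{H}$, then $\Gamma$ is a lattice of infinite index in its commensurator. Such a lattice is arithmetic, by Margulis \cite[Ch. IX]{mar}. This is case (a). \medskip

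Suppose the domain is $\C$. Let $\Lambda$ be the translation subgroup of $\Gamma$, and $\alpha$ the derivative of $\gamma$. Then $\alpha\Q\Lambda=\Q\Lambda$, and $|\alpha|=1$ because $d_1=d_2$. By \eqref{eqn:5.3}, $\alpha$ is not a root of unity. So $\Lambda$ has rank two, $\alpha$ is imaginary quadratic, and $\nu$ is finite. With a suitable origin, $\Gamma=\Lambda\rtimes\mu$ for a group $\mu \neq 1$ of roots of unity in $\Q(\alpha)$. \medskip

Let $z_0$ be the fixed point of $\gamma$, and let $1 \neq \zeta \in \mu$. By \eqref{eqn:5.3}, $\gamma^m\zeta\gamma^m \in \Gamma\gamma^{2m}\Gamma$. Evaluating at $0$ gives
$$(1-\alpha^m)(1+\zeta\alpha^m)z_0 \equiv \zeta_m(1-\alpha^{2m})z_0 \pmod{\Q\Lambda}, \qquad \zeta_m \in \mu.$$
The equation $1+\zeta\alpha^m=\zeta_m(1+\alpha^m)$ can hold for only finitely many $m$. Hence $z_0 \in \Q\Lambda$, and the fixed point of every element of $\mathcal{S}$ lies in $\Q\Lambda$. This is case (b), with $\mathcal{E}=\C/\Lambda$.
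\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.4}]
By Propositions \ref{prop:4.2} and \ref{prop:5.1}, $F$ has a signature. Suppose case (b) of Proposition \ref{prop:5.2} holds. The curve $\mathcal{E}$ is defined over $\Qb$. So is $f$, since it takes algebraic values at infinitely many torsion points. By Lemma \ref{lem:3.4}(a), infinitely many torsion points of $\mathcal{E}$ have bounded degree over $\Q_\ell$. They all lie in one finite extension of $\Q_\ell$. But an elliptic curve over such a field has finite torsion. Hence case (a) holds.
\end{proof}

The implications from modularity to class fields come from the following form of the theory of complex multiplication. For an order $\mathcal{O}$ in a CM field $E$, let $\Omega_{\mathcal{O}}$ be the class field of $E$ with Galois group $\mathrm{Pic}(\mathcal{O})$.

\begin{prop}
Let $F=0$ be a modular equation with center $k_0$, irreducible iterates, and infinitely many periodic points. There is a constant $C$ with the following property. Each periodic point $a$ other than a cusp is $f(\tau)$, where $\tau$ is fixed by an element of $\mathcal{S}$ generating a CM quadratic extension $E/k_0$. For every iterated preimage $b$ of $a$, some $\mathcal{O}_{k_0}$-order $\mathcal{O} \subset E$ satisfies
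$$[\Omega_{\mathcal{O}}(b):\Omega_{\mathcal{O}}] \le C, \qquad [\Omega_{\mathcal{O}}(b):\Q(b)] \le C, \qquad [E^{rc}(b):E^{rc}] \le C.$$
\label{prop:5.3}
\end{prop}

\begin{proof}
Let $\mathcal{B}$ be the quaternion algebra. The commensurator of $\Gamma$ lies in $\mathcal{B}^\times/k_0^\times$ \cite[Thm. 8.4.4]{mr}, and $1 \notin \mathcal{S}$ by \eqref{eqn:5.3}. So an element of $\mathcal{S}$ fixing $\tau$ generates a CM field $E \subset \mathcal{B}$. The iterated preimages of $f(\tau)$ are the $f(\beta^{-1}\tau)$ with $\beta \in \mathcal{S}$, and each $\beta^{-1}\tau$ is a CM point for $E$. \medskip

Let $X_0$ be the canonical model of the curve attached to a maximal order of $\mathcal{B}$. By Shimura's reciprocity law \cite[\S 9.2]{sh}, each CM point for $E$ on $X_0$ generates over $E$ a field $\Omega_{\mathcal{O}}$. The points $(f(\tau),[\tau])$ trace out an irreducible algebraic curve in $\PP\times X_0$. The periodic points give infinitely many algebraic points on it, so it is defined over a number field. This proves the first two bounds. The third follows because $[\Omega_{\mathcal{O}}E^{rc}:E^{rc}]$ is at most the class number of $k_0$.
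\end{proof}

There are finitely many cusps, and their preimages are cusps. Thus Proposition \ref{prop:5.3} proves (b) $\Rightarrow$ (a) in Theorem \ref{thm:1.3}. Together with Lemma \ref{lem:6.1} below, it does the same in Theorem \ref{thm:1.1}.

\section{Lifts of the Frobenius map.}

In this section $F$ is as in Theorem \ref{thm:1.1}, with $q=p^\kappa$. Let $V$ be the finite set consisting of $\infty$, its neighbors in the graph, and the coordinates of the solutions of $F=F_xF_y=0$. It contains the endpoints of all critical edges. The {\it multiplier} of a cycle $(a_i)$ avoiding $V$ is $\lambda=\prod_i(-F_x/F_y)(a_i,a_{i+1})$.

\begin{lem}
The polynomial $F$ has irreducible iterates. For every large prime $n$ there is a set $A_n \subset \Qb\setminus (V\cup\{0\})$, stable under $\Gal(\Qb/\Q)$, with these properties.
\begin{enumerate}[(a)]
\item Each $a \in A_n$ is the initial point of exactly one cycle of length $n$. Its vertices lie in $A_n\cap\Q(a)$, and its multiplier is not $1$.
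\item For $a \in A_n$, some prime of $\Q(a)$ above $p$ has residue degree divisible by $n$ and dividing $\kappa n$.
\item $q^n-q \le |A_n| \le 2q^n$, and $\sum_{a \in A_n}h(a)=O(nq^n)$.
\end{enumerate}
\label{lem:6.1}
\end{lem}

\begin{proof}
Extend a Gauss valuation above $p$ from $\Qb(x_0)$ to the field of a generic chain. By \eqref{eqn:1.2}, each $x_m$ is integral, and its residue satisfies $\bar x_m^{q^m}=\bar x_0$. The residue degree is therefore at least $q^m$, which proves \eqref{eqn:2.1}. \medskip

Let $\bar a_0 \in \mathbb{F}_{q^n}\setminus\mathbb{F}_q$, and put $\bar a_{i+1}=\bar a_i^{1/q}$ for $i \in \Z/n\Z$. For large $n$, $u(\bar a_i) \neq 0$. Modulo $p$, the system $F(a_i,a_{i+1})=0$ has at this point a diagonal Jacobian matrix with entries $-u(\bar a_i)$. So the solution has a unique lift, defined over the unramified extension with residue field $\mathbb{F}_{q^n}$. Every path starting at $a_0$ has the same sequence of residues, by \eqref{eqn:1.2}. Hence the cycle of length $n$ at $a_0$ is unique, and it is defined over $\Q(a_0)$. Its vertices have degree at least $n$, so they avoid $V\cup\{0\}$. Since $F_y \equiv 0$ (mod $p$), we have $|\lambda|_p>1$. Let $A_n$ be the set of all conjugates of these points. This gives (a), (b) and the lower bound in (c). \medskip

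The elements of $A_n$ are roots of $F_n(x,x) \in \Z[x]$, which is nonzero and has degree at most $2q^n$. Let $\|\cdot\|_1$ denote the sum of the absolute values of the coefficients. Sylvester's determinant gives $\|F_{m+1}\|_1 \le \|F_m\|_1^q\,\|F\|_1^{q^m}$. Therefore
$$\sum_{a \in A_n}h(a) \le \log\|F_n\|_1 \le nq^{n-1}\log\|F\|_1. \qedhere$$
\end{proof}

To obtain small inert primes without any unproved hypothesis, we use a variant of Linnik's argument for the least quadratic nonresidue.

\begin{lem}
Fix an integer $B \ge 1$. For large $Y$, only $O_B(1)$ quadratic fields $K$ with $|d_K| \le Y^B$ have fewer than $Y^{1/4}$ inert primes up to $Y$.
\label{lem:6.2}
\end{lem}

\begin{proof}
Put $t=2B+2$ and $Z=Y^t$. Let $\mathcal{N}$ be the set of integers up to $Z$ with all prime factors in $(Y^{1/2},Y]$. Then $|\mathcal{N}| \gg_B Z/\log Y$. To see this, take a product $j$ of $t$ primes from $[Y^{1-1/t},Y^{1-3/(4t)}]$ and multiply it by a prime in $(Y^{1/2},Z/j]$; the sum of the $1/j$ is $\gg_B 1$. \medskip

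For a field as in the statement, only $O_B(ZY^{-1/4})$ elements of $\mathcal{N}$ have a nonsplit prime factor. Its character $\chi$ therefore satisfies $\sum_{j \in \mathcal{N}}\chi(j) \ge |\mathcal{N}|/2$. Selberg's form of the large sieve \cite[Th\'eor\`eme 7A]{bo} gives
$$\sum_{\substack{mr \le Z^{1/2}\\ (m,r)=1}}\frac{m}{\varphi(mr)}\ \sum_{\substack{\chi \bmod m\\ \textrm{primitive}}}\Big|\sum_{j \in \mathcal{N}}\chi(j)\,\mathsf{c}_r(j)\Big|^2 \le 2Z|\mathcal{N}|,$$
where $\mathsf{c}_r$ is Ramanujan's sum. For $r \le Y^{1/2}$ and $j \in \mathcal{N}$ we have $\mathsf{c}_r(j)=\mu(r)$. Also
$$\frac{m}{\varphi(m)}\sum_{r \le Y^{1/2},\,(r,m)=1}\frac{\mu^2(r)}{\varphi(r)} \ge \frac12\log Y.$$
The number of fields is thus at most $16Z/(|\mathcal{N}|\log Y)=O_B(1)$.
\end{proof}

\begin{prop}
If condition (a) of Theorem \ref{thm:1.1} holds, then $F=0$ is a modular equation.
\label{prop:6.3}
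\end{prop}

\begin{proof}
We may take $C$ to be an integer. For each periodic point $a$, choose $\Omega_a$ as in \eqref{eqn:1.3}, belonging to an order of discriminant $\Delta_a$ in a field $K_a$. If $a \in A_n$, then $[\Omega_a:\Q] \le 2Cq^n$. Siegel's class number bound gives $|\Delta_a| \le q^{4n}$ for large $n$. \medskip

By Lemma \ref{lem:6.1}(b), for large $n$ the residue degree of $p$ in $\Omega_a$ is divisible by $n$ and divides $C!\,\kappa n$. A nonsplit prime has residue degree at most $2$ in a ring class field. So $p$ splits in $K_a$, and $\mathfrak{p}^{C!\kappa n}$ is principal for $\mathfrak{p} \mid p$. If one field $K$ occurs for two different primes $n$, then $\mathfrak{p}^{C!\kappa}$ is principal, and $|d_K| \le 4q^{C!}$. \medskip

Fix $\varepsilon>0$ with $q^{1-(2C+2)\varepsilon}>\max(q-1,q^{0.95})$. Let $N$ be large and $Y=q^{\varepsilon N}$. By Lemma \ref{lem:6.2}, boundedly many fields with $|d_K| \le q^{8N}$ have fewer than $Y^{1/4}$ inert primes up to $Y$. None of them has $|d_K| \le 4q^{C!}$, so each occurs for at most one prime $n \in [N,2N]$. We can therefore choose such a prime $n$ for which none occurs. \medskip

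Fix an embedding $\Qb \subset \Qb_\ell$ for each $\ell$. Call $(a,\ell)$ {\it admissible} if $a \in A_n$ and $\ell \le Y$ is good, prime to $\Delta_a$, and inert in $K_a$. There are at least $|A_n|Y^{1/4}/2$ such pairs. For each, $\ell$ splits completely in $\Omega_a/K_a$, so
\begin{equation}
[\Q_\ell(a):\Q_\ell] \le 2C.
\label{eqn:6.1}
\end{equation}
Let $W \in \Z[x]$ have the finite points of $V$ as its roots. Let $(a_i)$ be the cycle at $a$ and $\lambda$ its multiplier. Discard $(a,\ell)$ if $|\beta|_\ell<1$ for one of the nonzero numbers
$$\beta=1/a_i, \qquad \beta=W(a_i), \qquad \beta=\lambda-1.$$
These numbers lie in $\Q(a)$, so \eqref{eqn:6.1} then gives $\log|\beta|_\ell^{-1} \ge (\log2)/(2C)$. Their heights add up to $O(\sum_i(1+h(a_i)))$. Each map $a \mapsto a_i$ permutes $A_n$, so \eqref{eqn:2.3} and Lemma \ref{lem:6.1}(c) show that only $O(n^2q^n)$ pairs are discarded. \medskip

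At least $q^n$ pairs remain, and at least $q^n/Y$ of them have the same $\ell$. By \eqref{eqn:6.1}, the corresponding points occupy at most $2\ell^{2C}$ residue classes. Some class therefore contains
$$M \ge \frac{q^n}{2Y^{2C+1}}>\max(q-1,q^{0.95})^n$$
of them. Their cycles have unramified reduction. The reductions are distinct: a reduced cycle determines an automorphism $g$ of the residue disk, and $g$ has only one fixed point there when $|g'(a)-1|_\ell=1$. At most $d_2^n$ paths of length $n$ end at a given vertex, so $d_2=q$. Thus Theorem \ref{thm:1.4}(i) holds. Lemma \ref{lem:2.2} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
It remains to show that (a) forces the center $k_0$ to be $\Q$. Suppose $k_0 \neq \Q$. \medskip

We first find infinitely many fields $E$, as in Proposition \ref{prop:5.3}, containing no imaginary quadratic field. Take a large prime $\ell$ that splits completely in $k_0$ and in the fields already found, and two primes $\mathfrak{l}_1,\mathfrak{l}_2$ of $k_0$ above it. Reduction at these primes maps $\langle\Gamma,\gamma\rangle$ to $PSL_2(\mathbb{R})\times PGL_2(\mathbb{F}_\ell)^2$. By strong approximation, the image of $\Gamma$ in the finite factor contains $PSL_2(\mathbb{F}_\ell)^2$. \medskip

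Since there are infinitely many periodic points, $\mathcal{S}$ contains an elliptic element $\beta$. It has infinite order, because $1 \notin \mathcal{S}$. The closure of its positive powers is a compact group. So the closure of the image of $\mathcal{S}$ contains the closed group generated by $\Gamma$ and $\beta$. The Lie algebra of this group is nonzero and normalized by $\Gamma$, so the group contains $PSL_2(\mathbb{R})\times PSL_2(\mathbb{F}_\ell)^2$. Hence some elliptic element of $\mathcal{S}$ has a discriminant that is a nonzero square modulo $\mathfrak{l}_1$ and a nonsquare modulo $\mathfrak{l}_2$. In its field $E$, the prime $\mathfrak{l}_1$ splits and $\mathfrak{l}_2$ is inert. So $E$ is new, and is not $k_0K$ for any quadratic field $K$. \medskip

Let $a$ be a periodic point belonging to such an $E$, and put $\Omega=\Omega_a$, $K=K_a$. By \eqref{eqn:1.3} and Proposition \ref{prop:5.3}, $\Omega$ has bounded degree over $\Omega'=\Omega\cap KE^{rc}$. Choose $\sigma \in \Gal(\Qb/k_0K)$ nontrivial on $E$. For $\rho \in \Gal(\Qb/KE)$, the element $\sigma\rho\sigma^{-1}$ acts as $\rho$ on $\Omega$ and as $\rho^{-1}$ on $KE^{rc}$. Thus $\rho^2=1$ on $\Omega'$. It follows that the number of squares in $\Gal(\Omega/K)$ is bounded. By genus theory and Siegel's bound, this leaves finitely many $\Omega$, so $a$ has bounded degree. Proposition \ref{prop:5.3} then bounds the class number of $E$. By the Brauer-Siegel theorem, only finitely many CM quadratic extensions of $k_0$ have bounded class number. This contradiction completes the proof.
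\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1.2}]
The polynomial $F=x^2+xy^2-ty$ satisfies \eqref{eqn:1.2} with $q=2$. The set $\{0,\infty\}$ is a component of its graph. The images $y,y'$ of $x \in \C^\times$ satisfy
$$yy'=x, \qquad y+y'=t/x.$$
In $\C^\times$, the branch points of $\pi_1$ are given by $x^3=t^2/4$, and those of $\pi_2$ by $x^3=-4t$. \medskip

Suppose (a) holds, so that $F$ has a signature, and suppose $|t| \ge 4$. Call $x \in \C^\times$ {\it special} if $\nu(x)>1$. By \eqref{eqn:5.1}, the branch points are special, and so are both images of a special point $x$ with $x^3 \neq t^2/4$. A special point $x$ of least modulus must satisfy $x^3=t^2/4$. Otherwise $|y|,|y'| \ge |x|$, which gives $|x|,|y|,|y'| \le 1$ and $|t| \le 2$. \medskip

Now take $x^3=-4t$. If $x^3=t^2/4$, then $t=-16$. If not, both images are special, so $4|t|=|yy'|^3 \ge (t^2/4)^2$. Then $|t|=4$, and $y,y'$ have least modulus. Thus $y^3=y'^3=4$ and $t=-4$. \medskip

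Conversely, put $\nu(0)=\nu(\infty)=\infty$. Give the following weights to the listed points and to their multiples by cube roots of unity, and give weight $1$ to all other points.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$t$ & points & $\nu$\\
\hline
$2$ & $1,\ -2$ & $\infty$\\
$-2$ & $1,\ 2,\ (-1\pm\sqrt{-7})/2$ & $2$\\
$-4$ & $4^{1/3},\ 4^{2/3}$ & $2$\\
$-16$ & $4$ & $2$\\
\hline
\end{tabular}
\end{center}
Solving the two quadratic equations at each listed point verifies \eqref{eqn:5.1}. By Proposition \ref{prop:5.2}, each of the four equations is modular and has cusps. Its center is therefore $\Q$, and Theorem \ref{thm:1.1} applies.
\end{proof}

\section{Pre-periodic points.}

For Theorem \ref{thm:1.3}, the cycles come from a finite set that plays the role of the supersingular points. We need to know that deleting the critical edges leaves enough cycles. Graphs may have loops and multiple edges.

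\begin{lem}
Given integers $d \ge 2$, $b \ge 0$ and a sequence $(c_m)$, there are $m$ and $N_0$ with the following property. Let $\mathcal{C}$ be a strongly connected directed graph with $N \ge N_0$ vertices, at least $dN-b$ edges, and all in- and out-degrees at most $d$. Suppose that at most $c_m$ ordered pairs of distinct paths of length $m$ share both endpoints. Then the adjacency matrix of $\mathcal{C}$ has spectral radius greater than $d^{0.96}$.
\label{lem:7.1}
\end{lem}

\begin{proof}
Add at most $b$ auxiliary edges so that all in- and out-degrees equal $d$. Let $\varepsilon$ be the reciprocal of a large integer, depending on $b$, and put $b'=4d/\varepsilon+3b$. Choose $m$ with $\varepsilon d^m>32mb'$. \medskip

We claim that all directed distances in $\mathcal{C}$ are less than $\varepsilon N$ when $N$ is large. If not, the spheres about some vertex are nonempty for more than $\varepsilon N$ radii. At least $\varepsilon N/2$ of these spheres have at most $2/\varepsilon$ vertices; call their radii thin. In the completed graph, at most $2d/\varepsilon+b$ edges leave a ball of thin radius, and the same number enter it. Hence the difference $S$ of two such balls spans at least $d|S|-b'$ edges of $\mathcal{C}$. Using every $(mb')$-th thin radius, we obtain at least $\varepsilon N/(4mb')$ disjoint sets $S$ of this kind, each with $|S| \ge mb'$. \medskip

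Complete the subgraph on $S$ to a graph with all degrees $d$, using at most $b'$ new edges. At most $mb'd^{m-1}$ of its paths of length $m$ use a new edge. So $S$ contains at least $d^m|S|/2$ paths of $\mathcal{C}$ of length $m$. By the Cauchy-Schwarz inequality, at least $d^{2m}/4$ ordered pairs of them, equal or not, share both endpoints. Summing over the sets $S$ gives
$$2d^mN<\frac{\varepsilon Nd^{2m}}{16mb'} \le d^mN+c_m.$$
This fails for large $N$, proving the claim. \medskip

Give each edge of $\mathcal{C}$ weight $1$. For each auxiliary edge, add $1$ to the weights along a shortest path in $\mathcal{C}$ with the same endpoints. Incoming and outgoing weights now agree at every vertex, so they define a stationary Markov chain. The total weight is at most $dN+b\varepsilon N$. All but at most $b+b\varepsilon N$ vertices have $d$ outgoing edges, each of weight $1$. The entropy of the chain is therefore at least
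$$\frac{d(N-b-b\varepsilon N)}{dN+b\varepsilon N}\log d>0.96\log d.$$
The entropy of a stationary chain on $\mathcal{C}$ is at most the logarithm of the spectral radius \cite{pa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.3}]
Only (a) $\Rightarrow$ (b) remains. Let $c$ be the sum of $r_2(e)$ over the critical edges. Take $m$ and $N_0>c$ from Lemma \ref{lem:7.1}, with $d=d_2$, $b=2c$, and $c_m$ as in Lemma \ref{lem:2.1}(d). \medskip

By hypothesis and Lemma \ref{lem:2.1}(c), there is a point $a$ whose shortest unramified cycle has length at least $N_0$. The vertices of this cycle are distinct. Let $K$ be the field attached to $a$ in (a). Choose a large good prime $\ell$, and an embedding $\Qb \subset \Qb_\ell$ inducing a prime of $k_0$ that is inert in $K$. We may assume that the cycle stays unramified with distinct vertices after reduction, and that Lemma \ref{lem:2.1}(d) applies for our $m$. \medskip

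A uniformizer of $k_0$ at this prime is also one for $K$, and has trivial Artin symbol on $K^{rc}$. So the residue field of $K^{rc}$ is finite. By (a), the iterated preimages of $a$ occupy finitely many residue classes. \medskip

Consider now the graph of unramified edges of the reduction. Let $A$ be the set of vertices from which $\bar a$ can be reached. Paths can be lifted backwards from $a$, so $A$ is finite. For any finite set $S$ of vertices, at least $d_2|S|-c$ edges end in $S$, and at most $d_1|S|$ start in it. Every edge ending in $A$ starts in $A$. Since $|A|>c$ and $d_2 \ge d_1$, this forces $d_1=d_2=d$. \medskip

Let $\mathcal{C}$ be the strongly connected component of $\bar a$, and let $A'=A\setminus\mathcal{C}$. Every edge ending in $A'$ starts in $A'$, so at most $c$ edges leave $A'$. Hence $\mathcal{C}$ has at least $d|\mathcal{C}|-2c$ edges. It has at least $N_0$ vertices, so Lemma \ref{lem:7.1} applies. By the Perron-Frobenius theorem, for some $n$ there are more than $d^{0.95n}$ cycles of length $n$ at $\bar a$. Concatenation shows that the same holds for every multiple of $n$. We may thus assume that one of them is the reduction of a repetition of the cycle at $a$. \medskip

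This is condition (i) of Theorem \ref{thm:1.4}, and condition (ii) follows from Lemma \ref{lem:2.2}. Therefore $F=0$ is a modular equation.
\end{proof}

\end{document}
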